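\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The existence and the type of wandering domains are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entire functions with finitely many singular values have no wandering domains, but no general criterion is known beyond this class. We prove that there is no algorithmic criterion, even for the simplest formulas: it is undecidable whether $R(z,e^z)$ has a wandering domain, where $R$ is a polynomial with rational coefficients, of degree two in its first variable. The proof rests on a complete description of the Fatou set for a family of entire functions attached to generalised Collatz maps. We also develop a technique for programming the internal dynamics of a wandering domain. It gives a single function $R(z,e^z)$ with contracting, semi-contracting and eventually isometric wandering domains, and with an oscillating wandering domain whose orbit accumulates on the whole Julia set. For this function, no algorithm determines the type of a given wandering domain.
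\end{abstract}

\section{Introduction}

Let $f:\C\to\C$ be a transcendental entire function. Its \emph{Fatou set} $F(f)$ is the largest open set on which the iterates $f^t$ form a normal family, and its \emph{Julia set} is $J(f)=\C\setminus F(f)$. The components of $F(f)$ are called \emph{Fatou components}. Each of them is either eventually periodic, in which case its dynamics has been understood since Fatou, or a \emph{wandering domain}; see \cite{Be93}.

Sullivan \cite{Su85} proved that rational maps have no wandering domains, and the same is true of entire functions with finitely many singular values \cite{EL92,GK86}. Baker \cite{Ba76} had already shown that other entire functions can have them, and simply connected examples followed \cite{He84,Ba84}. Very recently, Ye \cite{Ye} found a new proof of Sullivan's theorem, which also covers functions whose singular set is compact and accumulates only in the Fatou set. Following this, Prochorov, Rempe and Waterman \cite{PRW} and Drach, Pardo-Sim\'on and U\v{c}akar \cite{DPU} showed that orbits in wandering domains are never bounded. So every wandering domain is either \emph{escaping} (its orbits tend to $\infty$) or \emph{oscillating} (they also have finite accumulation points).

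The dynamics inside a simply connected wandering domain was classified by Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS}. All the types in their classification occur \cite{BEFRS,ERS}, and so does essentially any wandering model \cite{EMR}. The functions in these results come from approximation theory, and are not given by formulas.

Two basic questions remain. Which entire functions have wandering domains? And does the full range of behaviour occur for functions that can be written down, or do these only display the few types obtained by lifting periodic components? We study both questions in the following class.

\begin{defn}[Polynomials in $z$ and $e^z$]
For $d\ge 0$, we denote by $\EE_d$ the set of functions $f(z)=R(z,e^z)$, where $R\in\Q[x,y]$ has degree at most $d$ in $x$.
\end{defn}

A function in $\EE_d$ is specified by finitely many rational numbers. Those in $\EE_0$ have finitely many singular values, and hence no wandering domains. On the other hand, the function $2z+1-e^z$ in $\EE_1$ does have wandering domains \cite[Section 3.3]{BEFRS}. Our main result shows that in $\EE_2$ the first question has no algorithmic answer.

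\begin{thmA}[Existence is undecidable]
No algorithm decides whether a given function in $\EE_2$ has a wandering domain. More precisely, there is an algorithm which assigns to each Turing machine $\mathcal T$ a transcendental function $f_{\mathcal T}\in\EE_2$ with the following properties.
\begin{itemize}
\item[\rm(a)] If $\mathcal T$ halts on every input, then $F(f_{\mathcal T})$ is the basin of a super-attracting fixed point at $0$.
\item[\rm(b)] Otherwise, $f_{\mathcal T}$ has a simply connected escaping wandering domain.
\end{itemize}
\end{thmA}

Halting on every input is a $\Pi^0_2$-complete property \cite{So87}. So neither the functions in $\EE_2$ that have a wandering domain, nor those that have none, can be listed by an algorithm. In particular, no collection of effectively checkable theorems on the absence of wandering domains can be complete for $\EE_2$. Also, one can write down a function in $\EE_2$ which has no wandering domain if and only if the axioms ZFC are consistent. If they are consistent, then this function has no wandering domain and, by G\"odel's theorem, ZFC cannot prove this.

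We deduce Theorem A from an exact correspondence between Fatou components and orbits of integers.

\begin{defn}[Model functions]\label{def:model}
A \emph{generalised Collatz map} is a map $g:\Z\to\Z$ of the form $g(n)=a(n)n+b(n)$, where $a,b:\Z\to\Q$ have a common period $M$. Let $\alpha,\beta$ be the unique linear combinations of the functions $e^{kz/M}$, $M\le k<2M$, with $\alpha(2\pi in)=a(n)$ and $\beta(2\pi in)=b(n)$ for $n\in\Z$. Put $h(z)=z\alpha(z)+2\pi i\beta(z)$. For $K>0$, the \emph{model function} of $g$ is
\begin{equation}\label{model}
f(z)=h(z)+(1-e^z)h'(z)+(z^2-K^2)e^z(1-e^z)^2 .
\end{equation}
We also put $L=M(1+\max|a|+\max|b|)$.
\end{defn}

\begin{thmB}[The Fatou set of a model function]
There is an absolute constant $K_0$ such that the following holds for the model function $f$ of any generalised Collatz map $g$, whenever $K\ge K_0L^2$. For each $n\in\Z$, the point $2\pi in$ lies in a Fatou component $V_n$ and is mapped to $2\pi ig(n)$. Moreover:
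\begin{itemize}
\item[\rm(a)] if the orbit of $n$ under $g$ is bounded, then $V_n$ lies in the basin of a super-attracting cycle;
\item[\rm(b)] if it is unbounded, then $V_n$ is a simply connected escaping wandering domain, and $V_m=V_n$ implies that $g^t(m)=g^t(n)$ for some $t$;
\item[\rm(c)] every Fatou component of $f$ is eventually mapped into one of the components $V_n$.
\end{itemize}
In particular, $f$ has a wandering domain if and only if $g$ has an unbounded orbit.
\end{thmB}

For example, take $h(z)=z(e^z-\frac12e^{3z/2})+\frac{\pi i}{2}(e^z-e^{3z/2})$ and $K$ large. Then \eqref{model} has a wandering domain if and only if the $3n+1$ map has a divergent orbit in $\Z$.

The closest earlier result is due to Letherman, Schleicher and Wood \cite{LSW}. They extended the $3n+1$ map to entire functions for which all integers lie in the Fatou set, and showed that a divergent orbit would lie in wandering domains. Parts (a) and (b) follow their idea. The new point is part (c), which gives the converse; it requires control of the infinitely many critical points that do not lie on the lattice. The undecidability of generalised Collatz problems is due to Conway \cite{Co72} and to Kurtz and Simon \cite{KS07}. Koiran and Moore \cite{KM99} used such maps to simulate Turing machines by closed-form real analytic maps; see also \cite{GZ23}. These simulations concern individual orbits, and do not determine the Fatou set. The non-computable Julia sets of Braverman and Yampolsky \cite{BY06} arise from a different mechanism, namely a specially constructed parameter.

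We now turn to the second question. Let $U$ be a simply connected wandering domain, let $U_t$ be the Fatou component containing $f^t(U)$, and let $z\in U$. Denote by $\lambda_t\in[0,1]$ the hyperbolic distortion (the modulus of the hyperbolic derivative) of $f:U_t\to U_{t+1}$ at $f^t(z)$. By \cite[Theorem A]{BEFRS}, exactly one of the following holds, independently of $z$.
\begin{itemize}
\item $U$ is \emph{contracting}: $\sum(1-\lambda_t)=\infty$. Equivalently, the hyperbolic distance between any two orbits tends to $0$.
\item $U$ is \emph{eventually isometric}: $\lambda_t=1$ for large $t$. In this case $f$ is univalent on $U_t$ for large $t$.
\item $U$ is \emph{semi-contracting}: neither of the above holds.
\end{itemize}

\begin{thmC}[The classification is undecidable]
There exist $f\in\EE_2$ and a computable sequence of points $z_e\in2\pi i\Q$, $e\ge0$, each lying in a simply connected escaping wandering domain of $f$, with the following property. For each of the three types above, the set of $e$ for which the domain containing $z_e$ has that type is not computable. In particular, $f$ has wandering domains of all three types.
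\end{thmC}

Oscillating wandering domains were first constructed by Eremenko and Lyubich \cite{EL87} using approximation theory, and later by Bishop \cite{Bi15} using quasiconformal folding. It is noted in \cite{MR13} that all the explicit wandering domains known at that time were escaping.

\begin{thmD}[Oscillating wandering domains]
The function $f$ in Theorem C can be chosen to have a wandering domain whose limit functions are exactly the constants in $J(f)\cup\{\infty\}$. Moreover, there is a computable sequence of points, each lying in a wandering domain of $f$, such that no algorithm decides which of these domains are escaping and which are oscillating.
\end{thmD}

As far as we know, these are the first semi-contracting and the first oscillating wandering domains of an entire function given by a finite formula with rational coefficients. The coefficients are produced by a finite procedure, although the degree in $e^z$ is very large. We do not know whether Theorem A holds in $\EE_1$.

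\subsubsection*{Structure of the paper}
Section 2 contains preliminary results on Fatou components and on counter machines. We prove Theorem B in Section 3 and Theorem A in Section 4. In Section 5 we develop a general technique by which a counter machine prescribes the local dynamics along an orbit. We use it in Section 6 to prove Theorems C and D.

\section{Preliminary results}

Throughout, $\omega_n=2\pi in$ and $\Lambda=\{\omega_n:n\in\Z\}$. We write $D(a,r)$ for an open disk and $\overline D(a,r)$ for its closure.

\subsection{Fatou components near the lattice}

We use the following standard facts about a transcendental entire function $f$; see \cite{Ba84,Be93}.
\begin{itemize}
\item[(P1)] If $f$ is bounded on a curve tending to $\infty$, then all its Fatou components are simply connected.
\item[(P2)] If an open set $V$ meets $J(f)$, and a compact set $X$ avoids the exceptional point of $f$ (if there is one), then $f^t(V)\supset X$ for all large $t$. In particular, an open set lies in $F(f)$ if infinitely many of its forward images have diameter at most $1$.
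\item[(P3)] Repelling periodic points are dense in $J(f)$. The limit functions in a wandering domain are constants in $J(f)\cup\{\infty\}$.
\end{itemize}

We say that $f$ is \emph{admissible} if
\[
f(z)=z^2A_2(z)+zA_1(z)+A_0(z),
\]
where the $A_k$ are polynomials in $e^{z/M}$ without constant term, for some positive integer $M$, and $A_2$ vanishes on $\Lambda$ but not identically. If the coefficients are rational, then the conjugate function $f(Mz)/M$ belongs to $\EE_2$.

\begin{lem}[Small components]\label{lem:small}
Let $f$ be admissible. Then all Fatou components of $f$ are simply connected. Suppose that $z_t=f^t(z_0)$ lies in the Fatou component $U_t$, and that $z_t-\omega_{n_t}\to0$, where $n_t\in\Z$ and $|n_t|\to\infty$. Then:
\begin{itemize}
\item[\rm(a)] for each $R>0$, the Euclidean diameter of the hyperbolic disk in $U_t$ with centre $z_t$ and radius $R$ tends to $0$;
\item[\rm(b)] $U_0$ is an escaping wandering domain.
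\end{itemize}
\end{lem}

\begin{proof}
Since $f$ is bounded on the negative real axis, the first claim follows from (P1). Fix $p\in J(f)$ and $r>0$. As $|n|\to\infty$,
\[
\frac{f(\omega_n+\zeta)-p}{\omega_n^2}-A_2(\omega_n+\zeta)\to0,\quad\text{uniformly for }|\zeta|\le r.
\]
There are only finitely many functions $\zeta\mapsto A_2(\omega_n+\zeta)$, and each is non-constant and vanishes at $0$. By Hurwitz's theorem, $D(\omega_n,r)$ contains a preimage of $p$ for all large $|n|$. Hence $\dist(z_t,\partial U_t)\to0$, and (a) follows from Koebe's distortion theorem.

Suppose that $U_s=U_{s+k}$ for some $s\ge0$ and $k\ge1$. By the Schwarz--Pick lemma, the hyperbolic distance from $z_t$ to $z_{t+k}$ is bounded for $t\ge s$. So $z_{t+k}-z_t\to0$, by (a), and $n_{t+k}=n_t$ for large $t$. This contradicts $|n_t|\to\infty$, and proves (b).
\end{proof}

\subsection{Counter machines}\label{sec:machines}

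A \emph{counter machine} has finitely many states $s$ and finitely many counters $x_1,\dots,x_k$, which hold non-negative integers. A \emph{configuration} is a state together with values of the counters. The state, and the set of counters that are zero, determine whether the machine halts. If it does not, they determine a \emph{move}, which consists of a new state $s'$ and increments $\varepsilon_i\in\{-1,0,1\}$ of the counters, with $\varepsilon_i\ge0$ when $x_i=0$. Every algorithm can be effectively translated into a counter machine \cite{Mi67}.

We use Conway's encoding \cite{Co72}, with one extra prime that forces growth. Choose distinct primes $q_s$ for the states, $p_1,\dots,p_k$ for the counters, and one more prime $p_0$. We take all of them congruent to $1$ modulo $4$, and $p_0$ larger than twice the product of the others. Let $M$ be four times the product of all these primes. A \emph{code} of a configuration is any integer
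\[
n=q_s\,p_0^{\tau}\,p_1^{x_1}\cdots p_k^{x_k},\qquad \tau\ge0 .
\]
Now let $n\in\Z$ be arbitrary. Suppose that $n$ is divisible by exactly one of the primes $q_s$, and that the machine makes a move when it is in state $s$ and the zero counters are those with $p_i\nmid n$. Then we put
\begin{equation}\label{slope}
a(n)=p_0\,\frac{q_{s'}}{q_s}\,p_1^{\varepsilon_1}\cdots p_k^{\varepsilon_k}.
\end{equation}
In all other cases we put $a(n)=0$. Thus $a(n)$ depends only on $\gcd(n,M)$, the number $a(n)n$ is an integer, and either $a(n)=0$ or $2\le a(n)\le M$. If $n$ is a code of a non-halting configuration, then $a(n)n$ is a code of the next one. So each run of the machine gives a sequence of codes with
\begin{equation}\label{growth}
2n_t\le n_{t+1}\le Mn_t .
\end{equation}

\section{The Fatou set of a model function: Proof of Theorem B}

In this section all implied constants are absolute, and we increase $K_0$ finitely many times. Note that $M\le L\le K^{1/2}$. We write $z=x+iy$ and
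\[
f=H+p\,G(e^z),\qquad H=h+(1-e^z)h',\quad p=z^2-K^2,\quad G(w)=w(1-w)^2 .
\]
The function $f$ is admissible. Since $H'=(1-e^z)(h'+h'')$, we have $H(\omega_n)=\omega_{g(n)}$ and $H'(\omega_n)=0$. The coefficients of $\alpha$ and $\beta$ are discrete Fourier coefficients of $a$ and $b$, so they are bounded by $\max|a|$ and $\max|b|$. Hence
\begin{equation}\label{Hbound}
|H|+|H'|+|H''|=O\big(L(1+|z|)\max\{e^{x},e^{(3-1/M)x}\}\big).
\end{equation}

\subsection{Trapping regions}

Put $c_n=K^2+4\pi^2n^2$. For $z=\omega_n+\zeta$ with $|\zeta|\le1$, we have
\[
p=-c_n(1+O(|\zeta|)),\qquad p'=O(c_n),\qquad H''=O(L(1+|n|))=O(K^{-1/2}c_n).
\]
It follows that
\begin{equation}\label{local}
\begin{aligned}
f(z)-\omega_{g(n)}&=-c_n\zeta^2\big(1+O(|\zeta|+K^{-1/2})\big),\\
f'(z)&=-2c_n\zeta\big(1+O(|\zeta|+K^{-1/2})\big).
\end{aligned}
\end{equation}
We fix an absolute constant $\eta\in(0,1)$ such that both error terms have modulus at most $1/10$ when $|\zeta|\le\eta$ and $K_0$ is large. Define
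\[
D_n=D\Big(\omega_n,\frac1{Kc_n}\Big),\qquad T=\{z:\Re z\le-|z|/2,\ |z|\ge K/2\}.
\]

\begin{lem}\label{lem:trap}
We have $f(D_n)\subset D_{g(n)}$ and $D_n\subset F(f)$ for all $n\in\Z$. Also, $f(T)\subset D_0$.
\end{lem}

\begin{proof}
Since $|g(n)|\le L(1+|n|)$, we have $c_{g(n)}\le2L^2c_n$. So, for $z\in D_n$, the first estimate in \eqref{local} gives
\[
|f(z)-\omega_{g(n)}|\le\frac{2}{K^2c_n}\le\frac{4L^2}{K}\cdot\frac1{Kc_{g(n)}}<\frac1{Kc_{g(n)}} .
\]
Thus $f(D_n)\subset D_{g(n)}$, and $D_n\subset F(f)$ by (P2). On $T$, by \eqref{Hbound}, we have $|f(z)|=O(|z|^2e^{-|z|/2})$. This is less than $K^{-3}$, the radius of $D_0$.
\end{proof}

Parts (a) and (b) of Theorem B now follow. If the orbit of $n$ is bounded, then $\omega_n$ lands on a cycle of critical points. Otherwise $|g^t(n)|\to\infty$, and $V_n$ is a simply connected escaping wandering domain, by Lemma~\ref{lem:small}. If also $V_m=V_n$, then $\omega_{g^t(m)}$ and $\omega_{g^t(n)}$ remain a bounded hyperbolic distance apart. So they coincide for large $t$, by Lemma~\ref{lem:small}(a).

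\subsection{Expansion outside the trapping regions}

Let $d(z)=\dist(z,\Lambda)$. The next lemma shows that $f$ has large derivative away from $\Lambda$, except at points that are trapped. It is the reason for the factor $z^2-K^2$ in \eqref{model}. This factor is close to the negative real axis at \emph{both} ends of the imaginary axis, so the critical values that do not come from $\Lambda$ all move in the same direction.

\begin{lem}[Derivative estimate]\label{lem:deriv}
There is an absolute constant $c\in(0,1)$ such that, if $d(z)\ge\eta$ and neither $z$ nor $f(z)$ lies in $T$, then
\[
|f'(z)|\ge c|f(z)|\qquad\text{and}\qquad|f'(z)|\ge cK\min\{1,e^x\}.
\]
\end{lem}

\begin{proof}
Since $D(-K,K/2)\subset T$, we have $|z+K|\ge K/2$. We consider two cases.

\emph{Case 1: $|z-K|\ge K/2$.} Then $|p|\ge\frac12K\max\{|z|,K\}$. Put $w=e^z$ and $m=\max\{|w|,|w|^3\}$. By \eqref{Hbound},
\begin{align*}
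f(z)&=p\,\big(G(w)+O(K^{-1/2}m)\big),\\
f'(z)&=p\,\big(w(1-w)(1-3w)+O(K^{-1/2}m)\big).
\end{align*}
Fix an absolute constant $\eta'>0$ such that $|w-\frac13|\le\eta'$ implies $|x|\le2$ and $|G(w)-\frac4{27}|\le\frac1{100}$. For such $w$, we have $p=-(K^2+y^2)(1+O(1/K))$, and so $f(z)\in T$, which is excluded. Thus $|w-\frac13|>\eta'$. Also, $|w-1|$ is bounded below, because $d(z)\ge\eta$. Hence $|w(1-w)(1-3w)|\ge c_1m$, for an absolute constant $c_1>0$. Therefore $|f'(z)|\ge\frac12c_1|p|m$, whereas $|f(z)|=O(|p|m)$. Both estimates follow.

\emph{Case 2: $z=K+\xi$, where $|\xi|<K/2$.} Here $x>K/2$, and both $K^2e^{-K/2}$ and $LKe^{-K/(2M)}$ are at most $K^2e^{-\sqrt K/2}\le1$. So, by \eqref{Hbound},
\[
f(z)=e^{3z}(p+O(1)),\qquad f'(z)=e^{3z}(3p+p'+O(1)).
\]
With $q=2K+\xi$, we have $p=\xi q$ and $p'=q+\xi$. Hence
\[
f(z)=e^{3z}q\,\big(\xi+O(1/K)\big),\qquad f'(z)=e^{3z}q\,\big(3\xi+1+O((1+|\xi|)/K)\big).
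\]
If $|\xi+\frac13|\le\frac1{100}$, then $f(z)\in T$, which is excluded. Otherwise $|3\xi+1|\ge c_2(1+|\xi|)$, for an absolute constant $c_2>0$, and both estimates follow since $|q|\ge K$.
\end{proof}

Put $\varepsilon=c\eta/2$ and
\[
\varphi(z)=\max\big\{\min\{d(z),1\},\ \varepsilon d(z)\big\},\qquad\text{so that}\quad\varepsilon d\le\varphi\le d .
\]

\begin{lem}[Expansion]\label{lem:exp}
If neither $z$ nor $f(z)$ lies in $T$, then $|f'(z)|\varphi(z)\ge\frac32\varphi(f(z))$.
\end{lem}

\begin{proof}
First let $z=\omega_n+\zeta$, where $|\zeta|<\eta$. Then $\varphi(z)=|\zeta|$ and $\varphi(f(z))\le|f(z)-\omega_{g(n)}|$. The claim follows from \eqref{local}, since $1.8/1.1>3/2$.

Now let $d(z)\ge\eta$, so $\varphi(z)\ge\eta$. Since $0\in\Lambda$, we have
\[
\varphi(f(z))\le\max\big\{\min\{|f(z)|,1\},\ \varepsilon|f(z)|\big\}.
\]
We use Lemma~\ref{lem:deriv} to bound both terms. For the second, $|f'(z)|\varphi(z)\ge c\eta|f(z)|=2\varepsilon|f(z)|$. For the first, put $x_0=2/(c\varepsilon)$. If $x\ge-x_0$, then $|f'(z)|\varphi(z)\ge c\eta Ke^{-x_0}\ge2$. If $x<-x_0$, then $\varphi(z)\ge\varepsilon x_0=2/c$, so $|f'(z)|\varphi(z)\ge2|f(z)|$.
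\end{proof}

\begin{proof}[Proof of Theorem B(c)]
Let $U$ be a Fatou component, let $U_t$ be the component containing $f^t(U)$, and suppose that no $U_t$ meets $\Lambda$. Take $z\in U$. By Lemma~\ref{lem:trap}, the orbit of $z$ avoids $T$. So Lemma~\ref{lem:exp} gives
\[
|(f^t)'(z)|\,\varphi(z)\ge(3/2)^t\,\varepsilon\,d(f^t(z)).
\]
On the other hand, the domains $U_t$ are simply connected. By the Schwarz--Pick lemma and Koebe's quarter theorem,
\[
|(f^t)'(z)|\le\frac{4\dist(f^t(z),\partial U_t)}{\dist(z,\partial U)}\le\frac{4\,d(f^t(z))}{\dist(z,\partial U)} .
\]
Since $d(f^t(z))>0$, these two estimates are incompatible for large $t$.
\end{proof}

\section{Undecidability: Proof of Theorem A}

Theorem B involves all the orbits of $g$, so we need a machine whose behaviour is controlled from every configuration. Such machines were used by Kurtz and Simon \cite{KS07}. We include a short construction.

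\begin{lem}\label{lem:mortal}
From a Turing machine $\mathcal T$ one can effectively construct a counter machine which halts from every configuration if and only if $\mathcal T$ halts on every input.
\end{lem}

\begin{proof}
Take a counter machine $\mathcal T_0$ that simulates $\mathcal T$. Add counters $X,Y,Z$ and a scratch counter, and repeat the following steps.
\begin{enumerate}
\item Empty all the counters except $X$ and $Y$.
\item Copy $X$ to the input counter of $\mathcal T_0$ and copy $Y$ to $Z$, using the scratch counter to restore $X$ and $Y$. Then increase $Y$ by $1$.
\item Run $\mathcal T_0$ from its initial state, decreasing $Z$ at each move. Halt if $\mathcal T_0$ halts, and return to step 1 when $Z=0$.
\end{enumerate}
Each loop within a step decreases some counter. So, from any configuration, the machine either halts or reaches the start of step 1. From there it simulates $\mathcal T_0$ on the fixed input $X$ for longer and longer times, and it halts if and only if $\mathcal T$ halts on this input.
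\end{proof}

\begin{proof}[Proof of Theorem A]
Let $a$ be the function \eqref{slope} for the machine in Lemma~\ref{lem:mortal}, and put $g(n)=a(n)n$.

Suppose that the orbit of an integer $n$ never reaches $0$. Then each $g^t(n)$ is divisible by exactly one prime $q_s$. These primes, together with the exponents of $p_1,\dots,p_k$ in $g^t(n)$, describe an infinite run of the machine. So, if $\mathcal T$ halts on every input, then every orbit of $g$ reaches the fixed point $0$. If not, then the machine has an infinite run, and $g$ has an unbounded orbit by \eqref{growth}.

Let $f$ be the model function of $g$, with an integer $K\ge K_0L^2$. Here $\beta=0$, and the coefficient of $e^{kz/M}$ in $\alpha$ is
\[
\frac1M\sum_{n=1}^Ma(n)e^{-2\pi ikn/M}.
\]
Since $a(n)$ depends only on $\gcd(n,M)$, this number is fixed by the Galois group of $\Q(e^{2\pi i/M})$, and so is rational. Thus $f_{\mathcal T}(z)=f(Mz)/M$ lies in $\EE_2$, and its coefficients can be computed from $\mathcal T$. Parts (a) and (b) now follow from Theorem B. The first statement follows because it is undecidable whether a Turing machine halts on every input.
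\end{proof}

\section{Constructing wandering domains from machines}

In Section 3 the map near each lattice point was essentially $\zeta\mapsto\zeta^2$. We now let the machine choose this local map. Put $\vartheta=(3+4i)/5$. The \emph{letters} are the linear maps
\[
u,\qquad2^{\pm1}u,\qquad3^{\pm1}u,\qquad\vartheta^{\pm1}u,
\]
and the quadratic maps
\[
Q(u)=u+u^2,\qquad C(u)=u/2+u^2,\qquad\sigma(u)=2u-u^2 .
\]
A \emph{word} is a finite sequence of letters, and we use the same symbol for their composition. Since $\log2/\log3$ is irrational and $\vartheta$ is not a root of unity, the coefficients of the linear words are dense in $\C$.

A \emph{printing machine} is a counter machine in which each move is labelled by a letter, and we say that the move \emph{prints} this letter. Unless we say otherwise, the moves used for auxiliary computations print the identity.

\subsection{Main construction result}

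For a code $n$, we use the affine coordinates
\[
\zeta=z-\omega_n\qquad\text{and}\qquad u=\omega_n^2\,\zeta .
\]

\begin{prop}[Main construction]\label{prop:main}
For each printing machine there exist an admissible function $f$ with rational coefficients, and an integer $B\ge1$, such that the following holds whenever $n$ is a code and $|\zeta|\le1$.
\begin{itemize}
\item[\rm(a)] If the next move prints the letter $\ell$, and $u'$ is the coordinate of $f(z)$ at the next code $a(n)n$, then
\[
|u'-\ell(u)|\le B|u|^2\big(1/n+|\zeta|\big).
\]
\item[\rm(b)] If $n$ is a code of a halting configuration, then $|f(z)-u|\le B|u||\zeta|$.
\end{itemize}
\end{prop}

\begin{proof}
Let $w=e^{z/M}$. Apply the Chinese remainder theorem in $\Q[w]$, with moduli $w$ and the cubes of the cyclotomic factors of $w^M-1$. This gives, for each $d\mid M$, a rational polynomial $\chi_d$ in $w$ without constant term such that
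\[
\chi_d(\omega_n+\zeta)=\begin{cases}1+O(\zeta^3),&\text{if }\gcd(n,M)=d,\\O(\zeta^3),&\text{otherwise.}\end{cases}
\]
For $\xi_1,\xi_2\in\Q$, write $[\xi_1+i\xi_2]=\xi_1+\xi_2e^{z/4}$. Codes are congruent to $1$ modulo $4$, so $[\xi]=\xi+O(\zeta)$ at every code.

Let $\mathcal D$ be the set of divisors $d$ of $M$ with $a(d)\ne0$. For $d\in\mathcal D$, let $\mu_du+\gamma_du^2$ be the letter printed by the corresponding move. With $E=e^z-1$, define
\begin{gather*}
A_2=\sum_{d\in\mathcal D}\chi_d\Big[\frac{\gamma_d}{a(d)^2}\Big]E^2+\sum_{d\notin\mathcal D}\chi_dE,\\
A_1=\sum_{d\in\mathcal D}a(d)\chi_d,\qquad
A_0=\sum_{d\in\mathcal D}\chi_d\Big[\frac{\mu_d}{a(d)^2}-a(d)\Big]E .
\end{gather*}
Since $1\notin\mathcal D$, the zero of $A_2$ at $\omega_1$ is simple. So $f=z^2A_2+zA_1+A_0$ is admissible, and its coefficients are rational.

Let $n$ be a code, and put $d=\gcd(n,M)$ and $a=a(n)$. If $d\in\mathcal D$, then
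\[
f(\omega_n+\zeta)=a\omega_n+\frac{\mu_d}{a^2}\zeta+\frac{\gamma_d}{a^2}\omega_n^2\zeta^2+O\big(n|\zeta|^2+n^2|\zeta|^3\big).
\]
Subtracting $a\omega_n$ and multiplying by $a^2\omega_n^2$ gives (a). If $d\notin\mathcal D$, then $f(\omega_n+\zeta)=\omega_n^2\zeta+O(n^2|\zeta|^2)$, which gives (b). The implied constants are independent of $n$, since the $A_k$ are periodic.
\end{proof}

In particular, $f(\omega_{n_t})=\omega_{n_{t+1}}$ along each run. By \eqref{growth}, the machine can make the errors in (a) as small as it likes, simply by waiting.

\begin{lem}[Printing a word]\label{lem:print}
Given a word $W$ and a rational $\rho>0$, one can compute a number $\Gamma=\Gamma(W,\rho)\ge1$, independent of the machine, with the following property. Suppose that, starting at a code $n\ge B\Gamma$, the machine prints the letters of $W$ in order, with any number of identity letters in between. Then the corresponding iterate of $f$, in the coordinates $u$, differs from $W$ by at most $B\Gamma/n$ on $\overline D(0,\rho)$.
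\end{lem}

\begin{proof}
Let $W$ have $k$ letters, and compute $Y\ge2$ such that all initial segments of $W$, including the empty one, are bounded by $Y-1$ on $\overline D(0,\rho)$. Put $\Gamma=4Y^2(3+2Y)^k$. On $\overline D(0,Y)$, each letter has Lipschitz constant at most $3+2Y$, and the error made at the code $n_t$ is at most $2BY^2/n_t$. The additional identity letters do not amplify errors, and $\sum1/n_t\le2/n$. So, by induction on $t$, the accumulated error is at most $B\Gamma/n\le1$ and the orbit stays in $\overline D(0,Y)$.
\end{proof}

\subsection{Approximation by words}

For $0<a<1$, let $b_a(u)=u(u+a)/(1+au)$. The next lemma takes the place of Runge's theorem in our construction. Compositions of quadratic polynomials were used in a similar way, to approximate univalent maps, by Comerford and Staniszewski \cite{CS}.

\begin{lem}[Approximation by words]\label{lem:words}
Suppose that either $b=\id$ and $\rho>0$, or $b=b_a$ and $0<\rho<1$. Let $E$ be a finite set of points outside $\overline D(0,\rho)$, with distinct arguments, and let $\delta,\kappa>0$. Then there is a word $W$ such that
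\[
|W-\delta b|<\kappa\quad\text{on }\overline D(0,\rho),\qquad\text{and}\qquad|W|>5\quad\text{on }E .
\]
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of non-constant polynomials that are locally uniform limits of words on $\C$. It is enough to find $W\in\mathcal P$. The set $\mathcal P$ is closed under composition. It contains all the maps $\lambda u$, $\lambda\ne0$, and hence all the maps $u+su^2$, which are conjugate to $Q$ for $s\ne0$.

Let $P_{s,N}\in\mathcal P$ be the $N$-th iterate of $u+su^2/N$. This is Euler's scheme for the equation $\dot u=su^2$ on the time interval $[0,1]$. Hence, as $N\to\infty$,
\begin{equation}\label{euler}
P_{s,N}(u)\to m_s(u):=\frac u{1-su},\quad\text{locally uniformly on }\{u:su\notin[1,\infty)\}.
\end{equation}
Also, $sP_{s,N}(r/s)$ is an increasing function of $r>0$, and it tends to $r/(1-r)$ when $r<1$. So $P_{s,N}(1/s)\to\infty$.

\emph{Step 1: the case $E=\emptyset$.} Only $b=b_a$ needs proof. Let $\xi\in(-1,0)$ and $1/\xi$ be the critical points of $b_a$, and put $M_1=\frac{\xi^2-1}{2\xi}\,m_\xi$. Then
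\[
1+4\,Q(M_1(u))=\Big(\frac{\xi-u}{\xi(1-\xi u)}\Big)^2 .
\]
So $Q\circ M_1$ maps $\D$ onto a round disk $\Delta$ containing $0$, and it has the same critical points as $b_a$. Hence $b_a=M_2\circ Q\circ M_1$, where $M_2$ is a M\"obius map with $M_2(0)=0$ and $M_2(\Delta)=\D$. Thus $M_2$ is a multiple of some $m_s$. Since $\Delta$ is convex and contains $0$ but not the pole of $M_2$, it avoids the ray in \eqref{euler}. The same is true for $\D$ and $M_1$. So $\delta b_a$ is a locally uniform limit on $\D$ of elements of $\mathcal P$.

\emph{Step 2: adding a point.} Suppose that $W'\in\mathcal P$ works for a set $E'$, and let $E=E'\cup\{p\}$. Put $s=1/p$. The compact set $X=\overline D(0,\rho)\cup E'$ avoids the ray $\{u:su\in[1,\infty)\}$, and therefore $m_s(X)$ avoids the ray $\{u:-su\in[1,\infty)\}$. Also, $m_{-s}\circ m_s=\id$. Choose first $N'$ and then $N$ large. Then $V=P_{-s,N'}\circ P_{s,N}$ is as close as we like to the identity on $X$, and $|V(p)|$ is as large as we like. Since $W'$ is a non-constant polynomial, $W=W'\circ V$ works for $E$.
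\end{proof}

If the data in Lemma~\ref{lem:words} are rational, with $E\subset\Q(i)$, then a machine can find $W$ by exhaustive search. Indeed, words have coefficients in $\Q(i)$, and the required strict inequalities can be confirmed by a finite computation when they hold.

\section{Examples: Proof of Theorems C and D}

We describe two programs, and let them form a single printing machine with two initial states. Let $f$ and $B$ be given by Proposition~\ref{prop:main}. We prove both theorems for $f$, and the statements in $\EE_2$ then follow by passing to $f(Mz)/M$. We denote the $e$-th Turing machine by $\mathcal T_e$. Implied constants may now depend on $f$ and $e$.

\subsection{The three types of wandering domains}

On input $e$, the first program simulates $\mathcal T_e$ on the empty input, printing $u/2$ at every move. If $\mathcal T_e$ halts with output $0$, then the program continues in \emph{mode I}. If it halts with any other output, then the program continues in \emph{mode S}. In both modes it performs stages $j=2,3,\dots$, with the following data:
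\begin{itemize}
\item in mode I, $b_j=\id$ and $\rho_j=1+2^{-j}$;
\item in mode S, $b_j=b_{a_j}$, where $a_j=1-2^{1-j}$, and $\rho_j=1-2^{-j}$;
\item in both modes, $\delta_j=4^{-j}$, and $E_j\subset\Q(i)$ is a finite $(1/j)$-dense subset of the circle $|u|=1+2^{1-j}$.
\end{itemize}
The points of $E_j$ will determine the boundary of the wandering domain, like the sets $L_k$ in \cite[Theorem D]{BEFRS} and the points used by Boc Thaler \cite{BT21}. Stage $j$ has four steps.
\begin{enumerate}
\item Find a word $W_j$ with $|W_j-\delta_jb_j|<\delta_j^2$ on $\overline D(0,\rho_j)$ and $|W_j|>5$ on $E_j$. Then wait for at least $\log_2\big(j\,\Gamma(W_j,3)/\delta_j^2\big)$ moves. Let $t_j$ be the time at which the wait ends.
\item Print $W_j$.
\item Print $C$ in $k_j$ consecutive moves, and then print $2u$ in $k_j$ moves.
\item Print $2u$ a further $2j$ times.
\end{enumerate}
Here $k_j$ is the reading, at the start of step 3, of a counter that counts all the moves other than the printing moves in the steps 3. The machine performs step 3 by transferring this counter to a spare one and back, one unit per move. The numbers $k_j$ increase strictly, so the total number of moves up to the end of step 3 of stage $j$ is $O(k_j^2)$. By \eqref{growth},
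\begin{equation}\label{size}
\log n_t=O(k_j^2)\quad\text{throughout step 3 of stage }j .
\end{equation}

Let $n_0$ be the code, with $\tau=0$, of the initial configuration with input $e$, and put $z_e=\omega_{n_0}$. The run is infinite, and $f^t(z_e)=\omega_{n_t}$.

\begin{prop}\label{prop:types}
The point $z_e$ lies in a simply connected escaping wandering domain. This domain is contracting if $\mathcal T_e$ does not halt, eventually isometric in mode I, and semi-contracting in mode S.
\end{prop}

None of these three sets of indices $e$ is computable, so Theorem C follows from this proposition.

\begin{proof}
Suppose first that $\mathcal T_e$ does not halt. For large $t$, Proposition~\ref{prop:main}(a) gives $|u'|\le\frac34|u|$ for $|u|\le1$. By (P2), the disk $|u|<1$ at time $t$ lies in $F(f)$. So $z_e$ lies in an escaping wandering domain, by Lemma~\ref{lem:small}. The hyperbolic distance between any orbit in this disk and the orbit of $z_e$ tends to $0$, so the domain is contracting.

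Now suppose that $\mathcal T_e$ halts. From here on, $j$ is assumed to be large. Let $S_j$ be the map $f^{t_{j+1}-t_j}$ written in the coordinates $u$ at times $t_j$ and $t_{j+1}$. Note that $S_j(0)=0$.

\medskip
\noindent\emph{Step 1: the maps $S_j$.} We have $n_{t_j}\ge j\,\Gamma(W_j,3)/\delta_j^2$. So, by Lemma~\ref{lem:print}, the map $\widetilde W_j$ actually performed in step 2 of the stage satisfies
\begin{equation}\label{Wtilde}
|\widetilde W_j-\delta_jb_j|\le2\delta_j^2\quad\text{on }\overline D(0,\rho_j),\qquad|\widetilde W_j|>4\quad\text{on }E_j .
\end{equation}
A point of $\overline D(0,\rho_j)$ therefore enters step 3 with $|u|=O(\delta_j)$. Each letter $C$ multiplies $u$ by $\frac12(1+O(|u|))$, so $|u|$ decreases geometrically, and the $k_j$ letters $C$ together multiply $u$ by $2^{-k_j}(1+O(\delta_j))$. All the remaining letters up to time $t_{j+1}$ are $u$ or $2u$. While $|u|\le3$, each of them acts with relative error $O(1/n_t)$, and the sum of these errors is $O(\delta_j^2)$. By induction $|u|$ does remain below $3$, and these letters together multiply $u$ by $2^{k_j}\delta_j^{-1}(1+O(\delta_j))$. Hence
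\begin{equation}\label{Sj}
S_j=b_j+O(4^{-j})\quad\text{on }\overline D(0,\rho_j).
\end{equation}

Since $|b_j(u)|\le|u|$, the map $S_j$ sends $D(0,1-2^{-j})$ into $D(0,1-2^{-j-1})$. By (P2), the disk $D(0,1-2^{-j})$ at time $t_j$ lies in $F(f)$. So $z_e$ lies in a simply connected escaping wandering domain, by Lemma~\ref{lem:small}. Let $\Omega_j$ be the Fatou component containing $\omega_{n_{t_j}}$, written in the coordinate $u$, and let $r_j$ be its conformal radius at $0$.

\medskip
\noindent\emph{Step 2: $\limsup r_j\le1$.} Fix $R>0$. We claim that, for large $j$, no point of $E_j$ lies in the hyperbolic disk of radius $R$ about $0$ in $\Omega_j$. Suppose that there is such a point for arbitrarily large $j$. Its orbit stays within hyperbolic distance $R$ of the orbit of $z_e$. So, by Lemma~\ref{lem:small}(a), it satisfies $|\zeta|=o(1)$ uniformly for $t\ge t_j$, as $j\to\infty$. By \eqref{Wtilde}, it enters step 3 with $|u|>4$. By Proposition~\ref{prop:main}(a), each of the next $k_j$ moves gives
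\[
|u'|\ge(1-o(1))|u|^2-\tfrac12|u|\ge\tfrac12|u|^2 .
\]
After these moves, $|u|\ge2^{2^{k_j}}$. But $|u|\le4\pi^2n_t^2$, since $|\zeta|\le1$. This contradicts \eqref{size}, and proves the claim.

By the claim and Koebe's theorem, the numbers $r_j$ are bounded. Suppose that a subsequence tends to a limit greater than $1$. Then a further subsequence of the normalised Riemann maps $\D\to\Omega_j$ converges to a univalent map $\phi$ with $\phi(0)=0$ and $|\phi'(0)|>1$. By Schwarz's lemma, $\phi(\D)$ contains a point of the unit circle. A neighbourhood of this point lies in a hyperbolic disk of fixed radius about $0$ in $\Omega_j$, for all large $j$ in the subsequence. This neighbourhood meets $E_j$ for large $j$, contrary to the claim.

\medskip
\noindent\emph{Step 3: mode S.} Let $\lambda_t$ be the hyperbolic distortion of $f$ at $\omega_{n_t}$. For $k>j$, we have
\[
\prod_{t_j\le t<t_k}\lambda_t=\frac{r_j}{r_k}\prod_{j\le i<k}|S_i'(0)| .
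\]
By \eqref{Sj} and Cauchy's estimate, $S_i'(0)=a_i+O(4^{-i})=1+O(2^{-i})$. Together with Step 2, this shows that the right-hand side is bounded away from $0$ as $k\to\infty$. So $\sum(1-\lambda_t)<\infty$, and the domain is not contracting.

On the circle $|u|=\rho_j$, we have
\[
|b_j(u)|\ge\rho_j\,\frac{\rho_j-a_j}{1-a_j\rho_j}\ge\frac14 .
\]
By \eqref{Sj} and Rouch\'e's theorem, $S_j$ has two zeros in $D(0,\rho_j)\subset\Omega_j$. So $S_j$ is not univalent on $\Omega_j$ for any large $j$, and the domain is not eventually isometric. Hence it is semi-contracting.

\medskip
\noindent\emph{Step 4: mode I.} Here $|S_j-\id|\le2^{-j-2}$ on $\overline D(0,\rho_j)$, and $\rho_j-\rho_{j+1}=2^{-j-1}$. By Rouch\'e's theorem, $S_j$ has an inverse branch $\psi_j:D(0,\rho_{j+1})\to D(0,\rho_j)$, with $\psi_j(0)=0$ and $|\psi_j-\id|\le2^{-j-2}$. By Montel's theorem and a diagonal argument, there is a sequence of indices $k\to\infty$ along which $\psi_j\circ\dots\circ\psi_k$ converges on $\D$, for every large $j$. The limits $\theta_j$ satisfy
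\[
\theta_j(0)=0,\qquad|\theta_j-\id|\le2^{-j-1},\qquad S_j\circ\theta_j=\theta_{j+1}.
\]
By (P2), $\theta_j(\D)\subset\Omega_j$. Comparing the hyperbolic distortions of $\theta_j$ and $\theta_k$ at $0$, we obtain
\[
\frac{|\theta_k'(0)|}{r_k}=\frac{|\theta_j'(0)|}{r_j}\prod_{t_j\le t<t_k}\lambda_t\le\prod_{t_j\le t<t_k}\lambda_t,\qquad\text{for }k>j .
\]
Since $\theta_k'(0)\to1$, Step 2 shows that the left-hand side has lower limit at least $1$. Therefore $\lambda_t=1$ for all $t\ge t_j$, and the domain is eventually isometric.
\end{proof}

\subsection{Oscillating wandering domains}

As in \cite{EL87,Bi15}, we alternately contract a disk and steer it to a new target. The difference is that $f$ is fixed once and for all, and it is the machine that finds the route. To do so it must know $f$, so we give it a description of $f$ as an input, in the manner of Kleene's recursion theorem.

The second program has three inputs $c,j,e$. It reads $c$ as a description of an admissible function with rational coefficients, an integer, and four primes. The machine, and hence $f$, is defined without reference to any particular value of $c$. We run it only with the value that describes $f$, the constant $B$, and the primes attached to the initial state and the three input counters of this program. So there is no circularity.

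Let $m_j\ge2^j$ be the code, with $\tau=0$, of the initial configuration with inputs $c,j,e$. Put
\[
\Delta_j=\big\{\omega_{m_j}+u/\omega_{m_j}^2:\ |u-1|<1/4\big\}.
\]
The program can compute $m_j$ and $m_{j+1}$ from its inputs.

Call a disk \emph{rational} if its centre lies in $\Q(i)$ and its radius is rational. By (P3), a rational disk meets $J(f)$ if and only if it contains a repelling periodic point. When it does, a finite computation confirms this: one finds $k$ and a rational subdisk on whose closure $|(f^k)'|>1$, and in which $f^k(z)-z$ has a zero by the argument principle. So, from $c$, one can compute a sequence $O_1,O_2,\dots$ which consists of the rational disks that meet $J(f)$, each repeated infinitely often.

The program performs the following steps, printing $\sigma$ at every move of the first three.
\begin{enumerate}
\item Simulate $\mathcal T_e$ on the empty input until it halts.
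\item Search for a linear word $W(u)=wu$, a rational $r\in(0,1)$ and an integer $k\ge1$ such that
\[
\overline D(w,r)\subset O_j\qquad\text{and}\qquad f^k(\overline D(w,r))\subset\Delta_{j+1}.
\]
\item Wait for $N$ moves, where $N$ is specified below.
\item Print $W$, with identity letters in between as required, and halt.
\end{enumerate}
The search in step 2 succeeds. Indeed, some iterate of $O_j$ meets $\Delta_{j+1}$, by (P2), and the coefficients $w$ are dense in $\C$. Both inclusions can be confirmed by a finite computation.

\begin{proof}[Proof of Theorem D]
Fix $j_0$ with $2^{j_0}\ge32B$, and let $j\ge j_0$. Take $z\in\Delta_j$, and let $u_t$ be the coordinate of $f^t(z)$ at time $t$. Note that $\sigma(u)-1=-(u-1)^2$ and $n_t\ge32B\,2^t$. So, as long as the machine prints $\sigma$ and $|u_t-1|\le\frac14$, Proposition~\ref{prop:main}(a) gives
\[
|u_{t+1}-1|\le|u_t-1|^2+4B/n_t\le\tfrac14|u_t-1|+2^{-t-3}.
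\]
By induction, throughout steps 1 to 3,
\begin{equation}\label{near1}
|u_t-1|\le\min\{1/4,\,2^{-t-1}\}.
\end{equation}

Suppose that $\mathcal T_e$ does not halt. Then \eqref{near1} holds for all $t$. By (P2) and Lemma~\ref{lem:small}, the disk $\Delta_{j_0}$ lies in an escaping wandering domain.

Suppose that $\mathcal T_e$ halts, and put $\Gamma=\Gamma(W,2)$. The program chooses $N$ so that
\[
2^{-N}\big(|w|+B\Gamma+B(|w|+1)^2\big)<r .
\]
By \eqref{near1} and Lemma~\ref{lem:print}, when the machine halts we have $|u-w|\le2^{-N}(|w|+B\Gamma)$. In particular, $|u|\le|w|+1$ and $|\zeta|\le2^{-N}(|w|+1)<1$. By Proposition~\ref{prop:main}(b), one more application of $f$ takes the point into $D(w,r)$. Thus one iterate of $f$ maps $\Delta_j$ into $O_j$, and a later one maps it into $\Delta_{j+1}$.

It follows from (P2) that $\Delta_{j_0}$ lies in a Fatou component $U$. The orbit of each point of $\Delta_{j_0}$ visits $\Delta_j$ and $O_j$ for every $j\ge j_0$. So it accumulates at $\infty$ and at every point of $J(f)$. In an eventually periodic component, an orbit accumulates either on a finite set or on a compact subset of $F(f)$. Hence $U$ is an oscillating wandering domain and, by (P3), its limit functions are exactly the constants in $J(f)\cup\{\infty\}$.

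Finally, the centre of $\Delta_{j_0}$ is a computable function of $e$. It always lies in a wandering domain, and this domain is oscillating if and only if $\mathcal T_e$ halts.
\end{proof}

\begin{rem*}
By the proof of Lemma~\ref{lem:small}, orbits in the wandering domains of Theorem C converge to the boundary, in the sense of the second classification in \cite{BEFRS}. We have not determined which of the other boundary behaviours occur in $\EE_2$.
\end{rem*}

\end{document}
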